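# Twofold loop models on random maps: critical points via Liouville's theorem, and application to the Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Bouttier and Guitter solved a model of loops separating red and green domains on random planar maps, located its non-generic critical points, and deduced that the critical Potts model on general maps is not self-dual for $Q\neq1$. We give a short proof of these results. The general solution follows from one contour integral. At a non-generic critical point, two combinations of the resolvents are rational functions, and the critical equations express their decay at infinity. For fully-packed loops without bending energy, one of these functions is zero and the other is a pure triple pole, from which the critical point is read off. We also prove that the solution obtained in this way is the generating function of the model, a step previously assumed.

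## 1. Introduction

Ensembles of random planar maps fall into universality classes, which can be told apart by the weight of maps with a long boundary:
$$F_\ell\sim C\,\gamma^\ell\,\ell^{-\nu-1},\qquad \ell\to\infty. \tag{1.1}$$
For bounded face degrees, $\nu$ is $1/2$ or $3/2$. Other values, called *non-generic*, appear when the maps carry loops of weight $n=2\cos\pi b$, with $0<b<1/2$. These $O(n)$ models were first solved through matrix integrals [1–5], and later by cutting the maps along their loops [6,7].

In [8], Borot, Bouttier and Guitter considered *twofold* loop models, in which the two sides of a loop are weighted differently. Their main result, which is not displayed there as a theorem, has three parts.

1. The resolvents of the two colors obey coupled functional equations, which can be solved explicitly in terms of their cuts (Theorem 1 below).
2. For any bending energy, the non-generic critical points are given by five explicit equations, subject to positivity of the spectral densities. They have $\nu=1-b$, or exceptionally $\nu=1+b$ (Theorem 2).
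3. For fully-packed loops without bending energy, these equations have exactly one solution for given vertex weights, in closed form. For the Potts model it is self-dual only at $Q=1$ (Theorem 3).

The derivation in [8] continues the resolvents in an elliptic variable, solves a fourth-order difference equation with theta functions, and matches poles through $4\times4$ systems. It then degenerates the solution and solves a further linear system. Global positivity is checked numerically, and a positive solution is assumed to be the generating function. This identification was later proved by Budd and Chen for rigid loops on bipartite maps [9]. Berestycki and Da Silva [10] proved it at the color-symmetric fully-packed point without bending energy, using Sheffield's hamburger–cheeseburger bijection to locate the end of the cut.

Our proof uses no theta function, no continuation to other sheets and no degeneration. The critical case is treated directly by Liouville's theorem, and part 3 reduces to reading three Taylor coefficients. Beyond classical complex analysis, parts 1–3 rely only on the one-cut lemma for maps *without* loops. The identification, which we add as Theorem 4, also uses the positivity of the logarithmic energy.

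Several ideas are borrowed. Sections 2 and 3.1 follow [6–8]. Combinations of resolvents with no discontinuity, and trigonometric solutions with rational coefficients, go back to Eynard, Zinn-Justin and Kristjansen [4,5] for one color. Fourier methods for the $O(n)$ equation go back to [2,3]. The sign argument giving the fifth equation is from [8], and convexity of the energy is a standard route to uniqueness [11]. The simplification comes from applying the cancellation of discontinuities to both colors at once, in a coordinate where the bending energy only moves the poles.

Section 2 defines the models and Section 3 derives the functional equations. Section 4 gives their general solution. Section 5, which does not use it, treats the non-generic critical points. Section 6 proves the identification, and Section 7 says what is left open.

## 2. Twofold loop models

### 2.1. The Potts model

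In its cluster form, the Potts model gives the weight $t^{\mathsf e}J^{|S|}Q^{\mathsf c}$ to a planar map with $\mathsf e$ edges and a subset $S$ of edges defining $\mathsf c$ clusters. Color the $\mathsf v$ vertices red, put a green vertex in each face, and join it to the corners of that face. Each edge now lies in a quadrangle. Split this quadrangle along the edge if it belongs to $S$, and along the dual edge otherwise.

This classical construction [12] is a bijection onto triangulations fully packed with loops that separate red from green. By Euler's formula there are $2\mathsf c+|S|-\mathsf v$ loops. Call a triangle *of type* 1 or 2 according as its uncrossed edge is red or green. The Potts weight becomes $n$ per loop, $h_i$ per triangle of type $i$, and $u_1$ or $u_2$ per red or green vertex, with
$$n=u_1=\sqrt Q,\qquad u_2=1,\qquad h_1^2=Jt/\sqrt Q,\qquad h_2^2=t. \tag{2.1}$$
The self-dual coupling is $J=\sqrt Q$, that is, $h_1=h_2$.

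### 2.2. General weights and maps with boundaries

More generally, consider planar maps with disjoint simple loops on the dual, which visit only triangles and separate domains of colors 1 and 2. Throughout, $\{i,j\}=\{1,2\}$. The weights $u_i,h_i>0$ and $n=2\cos\pi b\in(0,2)$ are arbitrary. An unvisited face of degree $k$ and color $i$ has weight $g^{(i)}_k\ge0$. A crossed edge with triangles of the same type on both sides has the bending weight $a>0$. The model is *fully packed* if all $g_k^{(i)}$ vanish.

Let $F^{(i)}_\ell$ be the total weight of rooted configurations whose root face is unvisited, unweighted, of degree $\ell$ and of color $i$, with $F_0^{(i)}=u_i$. The weights are *admissible* if all these numbers are finite. We set
$$W_i(x)=\sum_{\ell\ge0}\frac{F^{(i)}_\ell}{x^{\ell+1}},\qquad V_i'(x)=x-\sum_{k\ge1}g^{(i)}_kx^{k-1},\qquad m_i=2u_i-nu_j,$$
and write $f^\pm(x)=f(x\pm{\rm i}0)$.

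## 3. The nested loop approach

### 3.1. The gasket decomposition

In a configuration counted by $F^{(i)}_\ell$, erase the outermost loops, the edges they cross and all they enclose. What remains is a map of color $i$ without loops, the *gasket*. An inner face of degree $k$ of the gasket was either an unvisited face, or was filled by a ring of $k$ triangles of type $i$ and $k'\ge0$ of type $j$, surrounding a configuration counted by $F^{(j)}_{k'}$. Once a corner is chosen in each face of each gasket, arbitrary fillings can be glued back in exactly one way.

Along a ring, each triangle of type $i$ is followed by $q\ge0$ triangles of type $j$. This block weighs $ah_i$ if $q=0$, and $a^{q-1}h_ih_j^q$ otherwise. Its generating function is
$$\tau_j(y)=h_i\Big(a+\frac{h_jy}{1-ah_jy}\Big).$$
Hence $F^{(i)}_\ell$ counts maps without loops, with weight $u_i$ per vertex and weight
$$G^{(i)}_k=g^{(i)}_k+n\sum_{k'\ge0}F^{(j)}_{k'}\,[y^{k'}]\,\tau_j(y)^k>0 \tag{3.1}$$
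per inner face of degree $k$. We put $s_j=1/\tau_j$ and
$$K(x,y)=1-ah_1x-ah_2y-(1-a^2)h_1h_2\,xy .$$
Since $K=(1-ah_2y)(1-x\tau_2(y))=(1-ah_1x)(1-y\tau_1(x))$, the homographies $s_1$ and $s_2$ are inverse to each other.

### 3.2. Maps without loops

We use the following known fact, in which the vertex weight can be scaled to 1 by Euler's formula.

**One-cut lemma** [7, Section 6]. *Weight maps by $u>0$ per vertex and $G_k\ge0$ per inner face of degree $k$, and suppose that all $F_\ell$ are finite. Then $F_\ell=\int x^\ell\rho(x)\,dx$, where $\rho$ is continuous on an interval $[\gamma^-,\gamma]$ with $|\gamma^-|\le\gamma$, positive inside and zero at the ends. The resolvent $W(x)=\int\rho(\xi)\,d\xi/(x-\xi)$ is bounded. Inside the interval it has continuous boundary values, which satisfy*
$$W^++W^-=P,\qquad P(x)=x-\sum_{k\ge1}G_kx^{k-1}. \tag{3.2}$$

We draw three consequences, using only (3.2), the boundedness of $W$, and the inequalities $G_k\ge0$ and $|\gamma^-|\le\gamma$. By monotone convergence, the series $P$ converges at $\gamma$. Let $R(x)=\sqrt{(x-\gamma^-)(x-\gamma)}\sim x$, and let $\omega$ be the arcsine law on the cut, so that $1/R(x)=\int d\omega(\xi)/(x-\xi)$. Its moments satisfy $0\le\omega_k\le\gamma^k$. Cauchy's formula for $W/R$, with the contour shrunk onto the cut, gives
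$$2W(x)=R(x)\int\frac{P(\xi)\,d\omega(\xi)}{x-\xi}.$$
As $x\downarrow\gamma$, the probability measure $R(x)\,d\omega(\xi)/(x-\xi)$ concentrates at $\gamma$. As $x\to\infty$, we get $\int P\,d\omega=0$. Thus
$$2W(\gamma+0)=P(\gamma),\qquad \gamma+\gamma^-\ge2G_1. \tag{3.3}$$
Finally,
$$P-2W=RH,\qquad 2\pi\rho=|R|\,H,\qquad H(x)=\int\frac{P(x)-P(\xi)}{x-\xi}\,d\omega(\xi)=1-\sum_{q\ge0}\eta_qx^q, \tag{3.4}$$
with $\eta_q=\sum_{k\ge q+2}G_k\omega_{k-2-q}\ge0$. The series for $H$ converges for $|x|<\gamma$, and at any $X>\gamma$ where $P$ converges.

### 3.3. The functional equations

For admissible weights, the lemma applies to each color and gives measures $\mu_i=\rho_i\,dx$ on intervals $I_i=[\gamma_i^-,\gamma_i]$. By (3.3), $|\gamma_i^-|<\gamma_i$. Therefore $(F_\ell^{(i)})^{1/\ell}\to\gamma_i$, and (1.1) holds whenever $\rho_i\sim C'(\gamma_i-x)^\nu$.

For $0<y<\gamma_j$ we thus have $y^\ell=O(F^{(j)}_\ell)$. As $\sum_kG_k^{(i)}\gamma_i^k$ converges, (3.1) shows that $\sum_k(\gamma_i\tau_j(y))^k$ converges, with $\tau_j$ read as a power series. Letting $y\uparrow\gamma_j$ gives $\gamma_i\tau_j(\gamma_j)\le1$, so that
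$$0<ah_i\gamma_i<1,\qquad K(\gamma_1,\gamma_2)\ge0. \tag{3.5}$$
The Taylor coefficients of $\tau_j$ are positive, so (3.5) implies
$$|s_j(y)|>\gamma_i\qquad\text{for }-\gamma_j\le y<\gamma_j. \tag{3.6}$$
Now (3.1) reads $G^{(i)}_k=g^{(i)}_k+n\int\tau_j^k\,d\mu_j$. Summing the geometric series in (3.2), we obtain, inside $I_i$,
$$W_i^+(x)+W_i^-(x)=P_i(x),\qquad P_i(x)=V_i'(x)+n\int\frac{d\mu_j(y)}{x-s_j(y)}. \tag{3.7}$$
The integral equals $s_i'\,W_j\circ s_i-u_js_i''/(2s_i')$, which is the form used in [8].

By a *solution* we mean a pair of real measures $\mu_i=\rho_i\,dx$, of masses $u_i$, whose supports are intervals $I_i$ obeying (3.5), and whose Stieltjes transforms are bounded and satisfy (3.7) with continuous boundary values. From now on the $V_i$ are polynomials, as in [8, Section 4].

## 4. General solution of the functional equations

Suppose that $K(\gamma_1,\gamma_2)>0$, so that $I_i$ and $s_j(I_j)$ are disjoint arcs of $\mathbb R\cup\{\infty\}$. Let $f$ be holomorphic on the Riemann sphere minus $I_i$, and continuous up to both sides of $I_i$. Integrate $(2W_i-P_i)f/(2{\rm i}\pi)$ around $I_i$. On the cut, $(2W_i-P_i)^\pm=\mp2{\rm i}\pi\rho_i$ by (3.7). Comparing with the residues outside the contour gives
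$$\int(f^++f^-)\,d\mu_i-n\int f\circ s_j\;d\mu_j=\mathcal L_if,\qquad \mathcal L_if:=m_if(\infty)-[x^{-1}]\,(V_i'f), \tag{4.1}$$
where the coefficient is taken in the expansion at infinity.

Let $\zeta_1$ map the complement of $I_1\cup s_2(I_2)$ conformally onto an annulus $1<|\zeta|<\lambda$, with $\zeta_1(\gamma_1^-)=\lambda$. It is the exponential of an elliptic integral, but we only need that it commutes with complex conjugation, which follows from its uniqueness. Put $\zeta_2=\lambda/(\zeta_1\circ s_2)$. Then $\zeta_i$ sends the two sides of a point of $I_i$ to $\lambda e^{\pm{\rm i}\vartheta}$, which defines a coordinate $\vartheta\in[0,\pi]$ on $I_i$.

The function $f_{i,k}=(\zeta_i^k+\zeta_i^{-k})/2$ equals $\cos k\vartheta(y)$ on both sides of $s_j(y)$, for $y\in I_j$. It is therefore holomorphic off $I_i$. With $\hat\mu_i(k)=\int\cos k\vartheta\,d\mu_i$, equation (4.1) becomes
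$$(\lambda^k+\lambda^{-k})\,\hat\mu_i(k)-n\,\hat\mu_j(k)=\mathcal L_if_{i,k}.$$
Hence
$$\hat\mu_1(k)\pm\hat\mu_2(k)=\frac{\mathcal L_1f_{1,k}\pm\mathcal L_2f_{2,k}}{\lambda^k+\lambda^{-k}\mp n},\qquad d\mu_i=\frac1\pi\sum_{k\in\mathbb Z}\hat\mu_i(k)\cos k\vartheta\;d\vartheta. \tag{4.2}$$
The series converges geometrically, because $\mathcal L_i$ is an integral over a fixed contour on which $1<|\zeta_i|<\lambda$. As $\rho_i\,dx/d\vartheta$ vanishes at $\vartheta=0$ and $\pi$, the four ends of the cuts obey the four consistency conditions
$$\sum_{k\in\mathbb Z}(\pm1)^k\,\hat\mu_i(k)=0. \tag{4.3}$$

Lastly, $P_i$ converges beyond $\gamma_i$ in the present case. The function $H$ of (3.4) is then analytic at $\gamma_i$ with $H'(\gamma_i)<0$, so it has at most a simple zero there. We have proved:

**Theorem 1.** *For admissible weights, the resolvents satisfy (3.5) and (3.7). If $K(\gamma_1,\gamma_2)>0$, they are the Stieltjes transforms of the measures (4.2), the cuts obey (4.3), and (1.1) holds for each color with $\nu=1/2$ or $3/2$.*

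## 5. Non-generic critical points

We call the weights *non-generic critical* if they are admissible and $K(\gamma_1,\gamma_2)=0$. By Theorems 1 and 2, this is equivalent to $\nu\notin\{1/2,3/2\}$.

### 5.1. Sending the cuts to half-lines

At such a point $K$ is affine in each variable and vanishes at $(\gamma_1,\gamma_2)$. For any $N>0$ we may thus write
$$\frac{N\,K(x,y)}{(\gamma_1-x)(\gamma_2-y)}=\frac{c_1}{\gamma_1-x}+\frac{c_2}{\gamma_2-y}-d, \tag{5.1}$$
where $c_i\gamma_j=N(1-ah_i\gamma_i)>0$. The left side is positive at $(\gamma_1^-,\gamma_2^-)$ by (3.6), and we choose $N$ so that it equals 2 there. Define $p_i>-1$ and a coordinate $z_i$ by
$$\gamma_i^-=\gamma_i-\frac{c_i}{1+p_i},\qquad z_i(x)=p_i-\frac{c_i}{\gamma_i-x}. \tag{5.2}$$
Then $z_i$ sends $I_i$ to $[-\infty,-1]$. Our choice of $N$ gives $d=p_1+p_2$, so that (5.1) equals $-z_1(x)-z_2(y)$. Hence $z_i\circ s_j=-z_j$. Comparing coefficients in (5.1),
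$$d=p_1+p_2,\quad N=c_1\gamma_2+c_2\gamma_1-d\gamma_1\gamma_2,\quad ah_i=\frac{c_j-d\gamma_j}N,\quad (1-a^2)h_1h_2=\frac dN. \tag{5.3}$$
We call *frame* any numbers $p_i>-1$ and $c_i,\gamma_i>0$ satisfying (5.3) with $N>0$. A frame satisfies (5.1), hence (3.5), and it defines the intervals $I_i$ through (5.2).

Let $x_i(z)=\gamma_i+c_i/(z-p_i)$ be the inverse of $z_i$, and write $\check f(z)=f(-z)$. We have
$$\frac{x_i'(z)}{x_i(z)-\xi}=\frac1{z-z_i(\xi)}-\frac1{z-p_i}.$$
It follows that
$$\mathcal W_i(z):=\int\frac{d\mu_i(\xi)}{z-z_i(\xi)}=x_i'(z)\,W_i(x_i(z))+\frac{u_i}{z-p_i}. \tag{5.4}$$
This function is holomorphic off $(-\infty,-1]$. The boundedness of $W_i$ means that $\mathcal W_i$ is bounded and equals $u_i/z+O(z^{-2})$ at infinity. Multiplied by $x_i'$, equation (3.7) becomes
$$\mathcal W_i^++\mathcal W_i^-+n\check{\mathcal W}_j=U_i\quad\text{on }z<-1,\qquad U_i=(V_i\circ x_i)'+\frac{m_i}{z-p_i}. \tag{5.5}$$
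Here $U_i$ is rational, its only pole is $p_i$, and $U_i=m_i/z+O(z^{-2})$ at infinity. We set
$$L_i[f]=\operatorname*{Res}_{z=p_i}\,U_i(z)f(z).$$

### 5.2. Characterization

**Two rational functions.** Write $z=\cos\theta$ with $0<\operatorname{Re}\theta<\pi$, and let
$$\phi(z)=\cos b\theta,\qquad \psi(z)=\frac{\sin b\theta}{\sin\theta}.$$
Being even in $\theta$, these functions are holomorphic off $(-\infty,-1]$. At infinity they are $O(|z|^b)$ and $O(|z|^{b-1})$. The two sides of the point $z=-\cosh v$, $v>0$, correspond to $\theta=\pi\mp{\rm i}v$, whence
$$\phi^++\phi^-=n\check\phi,\qquad \psi^++\psi^-=-n\check\psi .$$
The proof rests on the combinations
$$Y_i=U_i-2\mathcal W_i-n\check{\mathcal W}_j,\qquad A_i=Y_i\phi-\check Y_j\check\phi,\qquad B_i=Y_i\psi+\check Y_j\check\psi. \tag{5.6}$$
On $z<-1$, equation (5.5) says that $Y_i^-=-Y_i^+$. In both $Y_i$ and $\check Y_j$ only the term $\mathcal W_i$ jumps there, so $\check Y_j^+-\check Y_j^-=\frac n2(Y_i^+-Y_i^-)=nY_i^+$. Consequently
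$$A_i^+-A_i^-=Y_i^+(\phi^++\phi^--n\check\phi)=0,\qquad B_i^+-B_i^-=Y_i^+(\psi^++\psi^-+n\check\psi)=0.$$
There is no jump on $z>1$ either, since $A_i=-\check A_j$ and $B_i=\check B_j$.

Once the polar parts due to $U_i$ and $\check U_j$ are subtracted, the singularities at $\pm1$ are $O(|z\mp1|^{-1/2})$, hence removable. At infinity $Y_i=O(z^{-2})$, so $A_i=O(|z|^{b-2})$ and $B_i=O(|z|^{b-3})$. By Liouville's theorem, $A_i$ and $B_i$ are the sums of their polar parts:
$$A_i(Z)=L_i\Big[\frac{\phi}{Z-z}\Big]+L_j\Big[\frac{\phi}{Z+z}\Big],\qquad B_i(Z)=L_i\Big[\frac{\psi}{Z-z}\Big]-L_j\Big[\frac{\psi}{Z+z}\Big]. \tag{5.7}$$
Since $\phi\check\psi+\check\phi\psi=\sin\pi b/\sin\theta$, we can invert (5.6):
$$\sin(\pi b)\,Y_i=A_i\sin b(\pi-\theta)+B_i\sin\theta\,\cos b(\pi-\theta). \tag{5.8}$$
On the cut, $Y_i^+=\mathcal W_i^--\mathcal W_i^+=2{\rm i}\pi\rho_i\,|x_i'|$. Thus, for $z=z_i(x)=-\cosh v$,
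$$\rho_i(x)=\frac{(z-p_i)^2}{2\pi c_i\sin\pi b}\,\big[A_i(z)\sinh bv+B_i(z)\sinh v\,\cosh bv\big]. \tag{5.9}$$

**The five equations.** By (5.7), $A_1=\sum_{k\ge0}\alpha_kz^{-k-1}$ and $B_1=\sum_{k\ge0}\beta_kz^{-k-1}$ at infinity, where
$$\alpha_k=\big(L_1+(-1)^kL_2\big)[z^k\phi],\qquad \beta_k=\big(L_1-(-1)^kL_2\big)[z^k\psi].$$
The decay found above gives $\alpha_0=\beta_0=\beta_1=0$. As $v\to\infty$, the bracket in (5.9) is then
$$\pm\frac{\alpha_1\sinh bv-\beta_2\cosh bv}{|z|^2}+\frac{\beta_3\cosh bv-\alpha_2\sinh bv}{|z|^3}+O(|z|^{b-4}),$$
with opposite signs for the two colors. If the first term is not identically zero, it is at least of order $|z|^{-2-b}$, and it dominates because $b<1/2$. One of the densities would then be negative. Hence
$$\alpha_0=\alpha_1=\beta_0=\beta_1=\beta_2=0,\qquad\text{that is,}\qquad A_1=O(z^{-3}),\quad B_1=O(z^{-4}). \tag{5.10}$$

**The exponent.** Put $D=\beta_3-\alpha_2$, and recall that $\gamma_i-x\sim c_i/|z|$. Positivity forces $D\ge0$. If $D>0$, both densities vanish at $\gamma_i$ with exponent $1-b$. If $D=0$ and $\beta_3\ne0$, the exponent is $1+b$.

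The remaining case would give $\rho_i=O((\gamma_i-x)^{2-b})$. This is impossible: $H$ is concave and positive to the left of $\gamma_i$, so (3.4) gives $\rho_i\ge C(\gamma_i-x)^{3/2}$ there, with $C>0$.

**The converse.** Take a frame satisfying (5.10). Define $A_i,B_i$ by (5.7), $Y_i$ by (5.8), and $\mathcal W_i$ by
$$(4-n^2)\,\mathcal W_i=2(U_i-Y_i)-n(\check U_j-\check Y_j).$$
Then (5.6) holds, and three points remain to be checked.

- The difference $Y_i-U_i$ is given by (5.8) with $A_i-U_i\phi+\check U_j\check\phi$ and $B_i-U_i\psi-\check U_j\check\psi$ in place of $A_i$ and $B_i$. Their poles cancel, and $\psi\sin\theta$, $\check\psi\sin\theta$ are locally bounded. So $\mathcal W_i$ is locally bounded.
- On $z<-1$, (5.8) gives $Y_i^-=-Y_i^+$. As $A_i$ has no jump and $\check\phi\neq0$ there, $\check Y_j$ jumps by $nY_i^+$. So $\check{\mathcal W}_j$ has no jump there, and (5.5) holds.
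- At infinity $Y_i=O(z^{-2})$, so $\mathcal W_i=u_i/z+O(z^{-2})$.

Thus (5.4) defines a bounded function $W_i\sim u_i/x$, holomorphic off $I_i$ and obeying (3.7). Its density is (5.9). This density is analytic and not identically zero, so its support is $I_i$. Altogether:

**Theorem 2.** *At a non-generic critical point, the frame of Section 5.1 satisfies the five equations (5.10), the densities are given by (5.9), and $D\ge0$. For both colors, (1.1) holds with $\nu=1-b$ if $D>0$ (dense phase), and with $\nu=1+b$ if $D=0$ (dilute phase). Conversely, for any frame satisfying (5.10), formula (5.9) is a solution of the functional equations.*

### 5.3. Fully-packed loops without bending energy ($a=1$)

For fully-packed loops,
$$U_i=\frac{m_i}{z-p_i}-\frac{c_i\gamma_i}{(z-p_i)^2}-\frac{c_i^2}{(z-p_i)^3},\qquad L_i[f]=\Big(m_if-c_i\gamma_if'-\frac{c_i^2}2f''\Big)(p_i). \tag{5.11}$$
If $a=1$, then $d=0$. So $p_i=\cos\theta_i$, with $\theta_i\in(0,\pi)$ and $\theta_1+\theta_2=\pi$. The functions $A_1$ and $B_1$ now have a single pole, of order at most 3. Hence (5.10) says exactly that, for some constant $\Lambda$,
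$$B_i=0,\qquad A_i=-\frac{\Lambda\sin\pi b}{(z-p_i)^3}.$$
By (5.8), this means that
$$Y_i=-\frac{\Lambda\,\sigma(z)}{(z-p_i)^3},\qquad \sigma(z)=\sin b(\pi-\theta)=\frac{2\phi-n\check\phi}{2\sin\pi b}.$$
The linear relation (5.6) between $(Y_1,\check Y_2)$ and $(A_1,B_1)$ is holomorphic and invertible at $p_1$. So these $A_i,B_i$ agree with (5.7) if and only if each $U_i$ is the polar part of $Y_i$ at $p_i$, namely
$$c_i^2=\Lambda\,\sigma(p_i),\qquad c_i\gamma_i=\Lambda\,\sigma'(p_i),\qquad 2u_i-nu_j=-\tfrac12\Lambda\,\sigma''(p_i).$$
By the second expression for $\sigma$, the last pair of equations is $u_i=-\Lambda\phi''(p_i)/(4\sin\pi b)$. Now
$$\phi''=-\frac{b\,\kappa(\theta)}{\sin^3\theta},\qquad \kappa(\theta)=b\cos b\theta\,\sin\theta-\sin b\theta\,\cos\theta .$$
We have $\kappa(0)=0$ and $\kappa'=(1-b^2)\sin b\theta\,\sin\theta>0$ on $(0,\pi)$. So $\kappa(\theta)/\kappa(\pi-\theta)$ increases from $0$ to $\infty$, and equals 1 at $\pi/2$. Finally, (5.3) gives $h_i=c_j/(c_1\gamma_2+c_2\gamma_1)$. This proves the following.

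**Theorem 3.** *In the fully-packed model with $a=1$, given $u_1,u_2>0$, exactly one pair $(h_1,h_2)$ has a frame satisfying (5.10). Determine $\theta_1=\pi-\theta_2\in(0,\pi)$ and $\Lambda$ by*
$$\frac{\kappa(\theta_1)}{\kappa(\theta_2)}=\frac{u_1}{u_2},\qquad \Lambda=\frac{4u_i\sin\pi b\,\sin^3\theta_i}{b\,\kappa(\theta_i)},$$
*and put $c_i=\sqrt{\Lambda\sin b\theta_j}$. Then*
$$h_i=\frac{\sin\theta_i\,\sin b\theta_1\,\sin b\theta_2}{b\,c_i\sin\pi b},\qquad \gamma_i=\frac{b\,c_i\cot b\theta_j}{\sin\theta_i},\qquad \gamma_i^-=\gamma_i-\frac{c_i}{1+\cos\theta_i}.$$
*The densities are positive inside their supports and have exponent $1-b$:*
$$\rho_i(x)=\frac{(\gamma_i-x)\sinh bv}{2\pi\sin b\theta_j},\qquad \cosh v=\frac{c_i}{\gamma_i-x}-\cos\theta_i .$$

These weights and cuts are those of [8, Section 5.3], where $\theta_1$ is written $\pi w_1$.

- For $u_1=u_2=u$, we get $\theta_1=\pi/2$ and $h_1=h_2=1/\sqrt{8u(2+n)}$, as in [2,10].
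- For the Potts model with $0<Q<4$, we have $u_1/u_2=\sqrt Q$, and (2.1) gives
$$J=\sqrt Q\;\frac{\sin b\theta_1}{\sin b\theta_2},\qquad t=\frac{\kappa(\theta_2)\,\sin b\theta_1\,\sin^2b\theta_2}{4b\,\sin^3\pi b\,\sin\theta_1}.$$
By monotonicity, $J-\sqrt Q$ has the sign of $Q-1$. **The critical Potts model is therefore self-dual only for $Q=1$.** As a check, $Q=2$ gives $\cos\theta_1=-1/9$ and $1+J=(3+\sqrt5)/2$, the Ising value of [13].

### 5.4. Fully-packed loops with bending energy ($a\neq1$)

Put $\chi=\phi-z\psi=\sin((1-b)\theta)/\sin\theta$, and note that $\cos((1\pm b)\theta)=z\phi\mp(1-z^2)\psi$. Then (5.10) says that
$$L_1+L_2\ \text{ annihilates }\ \phi\text{ and }\chi,\qquad L_1-L_2\ \text{ annihilates }\ \psi\text{ and }\cos((1\pm b)\theta).$$
These are the four edge conditions and the "extra relation" of [8, Section 5.4], with $p_1=\cos\pi w_1$ and $p_2=-\cos\pi w_2$. For given $p_1,p_2$, they are five homogeneous linear equations in the six quantities $m_i$, $c_i\gamma_i$, $c_i^2$ of (5.11). The definition of $m_i$ and (5.3) then parametrize the critical variety:
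$$u_i=\frac{2m_i+nm_j}{4-n^2},\qquad a^2=\Big(1-\frac{d\gamma_1}{c_1}\Big)\Big(1-\frac{d\gamma_2}{c_2}\Big),\qquad h_i=\frac{c_j-d\gamma_j}{aN}.$$

### 5.5. The symmetric case

If the two colors have the same weights, we drop the index, and the equations reduce to $L[\phi]=L[\chi]=0$. Eliminating $m$ gives $2\gamma/c=-\Delta'(p)/\Delta(p)$, where
$$\Delta=\phi'\chi-\phi\chi'=\frac{\sin2b\theta-b\sin2\theta}{2\sin^3\theta}$$
is positive for $z>-1$. The equation $L[\phi]=0$ then fixes $c$ in terms of $u$. With $p=\cos\theta$, (5.3) yields $h=1/((1+a)\gamma)$ and
$$a=1-\frac{2p\gamma}c=\frac{(2+\cos2\theta)\sin2b\theta-b\,(2+\cos2b\theta)\sin2\theta}{\sin^2\theta\,(\sin2b\theta-b\sin2\theta)},$$
as in [8, Section 5.5]. The condition $D\ge0$, which restricts the bending weight, reads
$$D=-2L[z^2\chi]=2c^2\big((2-a)\chi(p)+2p\,\chi'(p)\big)\ge0 .$$
For $n=1$, equality holds at $\theta=3\pi/4$, where $a=4$. This is the Ising transition of [14], as observed in [8].

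## 6. From solutions to generating functions

It remains to show that a positive solution really counts maps.

**Theorem 4.** *If a solution has nonnegative densities and nonnegative moments $M^{(i)}_\ell$, then the weights are admissible and $F^{(i)}_\ell=M^{(i)}_\ell$. For the fully-packed solutions (5.9) with $p_1,p_2\le1$, and in particular whenever $a\ge1$, nonnegativity of the densities suffices.*

Together with Theorem 2, this makes (5.10) and positivity necessary and sufficient for non-generic criticality. In particular, the point of Theorem 3 is non-generic critical, and it is the only such point for the given $u_1,u_2$.

*Proof.* Integrating $x^\ell W_i^2$ around $I_i$ and using (3.7), we get
$$M^{(i)}_{\ell+1}=\sum_{k=0}^{\ell-1}M^{(i)}_kM^{(i)}_{\ell-1-k}+\int x^\ell\,\big(x-P_i(x)\big)\,d\mu_i(x). \tag{6.1}$$

We first reduce the second assertion to the first. If $a\ge1$, then $d\le0$, and so $p_i<1$. If $p_i\le1$, then $s_j(y)=x_i(-z_j(y))>\gamma_i$ inside $I_j$. In the fully-packed case this gives $x-P_i(x)\ge0$ on $I_i$. Even moments are nonnegative, and (6.1) with $\ell$ even shows by induction that odd moments are too.

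*Domination.* Nonnegative moments force $|\gamma_i^-|\le\gamma_i$. By (3.6), $P_i$ then has the form (3.2), with coefficients $G_k^{(i)}\ge0$ given by (3.1) with $M$ in place of $F$. So Section 3.2 applies to $\mu_i$, and the integral in (6.1) equals $\sum_kG_k^{(i)}M^{(i)}_{\ell+k-1}$.

The numbers $F^{(i)}_\ell$ obey the same recursion. Indeed, deleting the root edge either splits a configuration in two, or opens a face of the gasket, whose filling we take out. All the resulting configurations have fewer edges, and all coefficients are nonnegative. By induction on $e$, the configurations with at most $e$ edges contribute at most $M_\ell^{(i)}$ to $F_\ell^{(i)}$. Hence $F\le M$, and the weights are admissible.

Mark with a tilde the objects attached to $F$. Then $\tilde\gamma_i\le\gamma_i$ and $\tilde G^{(i)}_k\le G^{(i)}_k$.

*Effective potentials.* We claim that the functions $H_i$ and $\tilde H_i$ of (3.4) are nonnegative on $(-\gamma_i,\gamma_i)$. Both satisfy $H(x)\ge H(X)$ for $|x|\le X$, so it is enough to look near $\gamma_i$. For $H_i$, and for $\tilde H_i$ when $\tilde\gamma_i=\gamma_i$, the sign is that of the density. When $\tilde\gamma_i<\gamma_i$, domination and (3.3) give
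$$\tilde P_i(\gamma_i)-2\tilde W_i(\gamma_i)\ \ge\ P_i(\gamma_i)-2W_i(\gamma_i+0)=0,$$
so $\tilde H_i(\gamma_i)\ge0$. This proves the claim.

Consider now
$$\mathcal E_i(x)=V_i(x)-2\int\log|x-\xi|\,d\mu_i(\xi)+n\int\log\big(1-x\tau_j(y)\big)\,d\mu_j(y).$$
It is continuous on $[-\gamma_i,\gamma_i]$, as the densities are bounded. Its derivative is $0$ inside $I_i$ and $R_iH_i$ outside, where $R_i$ is negative to the left of the cut and positive to the right. So $\mathcal E_i$ is minimal on $I_i$. Likewise $\tilde{\mathcal E}_i$, as a function on $[-\gamma_i,\gamma_i]$, is minimal on $\tilde I_i$. The measures $\delta_i=\mu_i-\tilde\mu_i$ have mass zero, and therefore
$$\sum_{i=1,2}\int(\mathcal E_i-\tilde{\mathcal E}_i)\,d\delta_i\le0. \tag{6.2}$$

*Convexity.* Let $\delta$ be a difference of two compactly supported positive measures with equal masses and finite logarithmic energies. Then
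$$\|\delta\|^2=-\iint\log|x-\xi|\,d\delta(x)\,d\delta(\xi)$$
is nonnegative, and vanishes only for $\delta=0$ [15, Lemma I.1.8].

By (3.6), some real homography $T$ has its pole outside $[-\gamma_1,\gamma_1]\cup s_2([-\gamma_2,\gamma_2])$. Let $\delta_1'$ and $\delta_2'$ be the images of $\delta_1$ under $T$ and of $\delta_2$ under $T\circ s_2$. They have compact supports and bounded densities. Each logarithmic kernel in (6.2) is the logarithm of the distance between the image points, plus bounded functions of one variable. The latter do not contribute, since the masses are zero. The left side of (6.2) therefore equals
$$(2-n)\big(\|\delta_1'\|^2+\|\delta_2'\|^2\big)+n\,\|\delta_1'-\delta_2'\|^2 .$$
As $0<n<2$, we conclude that $\delta_1=\delta_2=0$. ∎

## 7. Conclusion

At a non-generic critical point, the twofold loop model is governed by two rational functions. Their decay at infinity gives the critical equations, and their next coefficients separate the dense phase from the dilute one. For fully-packed loops with $a=1$, including the Potts model, the existence, uniqueness and position of the critical point follow with no assumption.

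For $a\ne1$, positivity remains a condition to be checked on the explicit solution, as it is in [8]. We have not addressed what is only observed numerically or conjectured there: that positivity at the edges implies global positivity, that it holds exactly up to a threshold $a_{\max}$, and that the color symmetry breaks spontaneously beyond this threshold for $n\neq1$.
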